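\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\dmin}{d_{\rm min}}

\newtheorem{ex}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Matrix Rings from Perfect Space-Time Codes:\\ A Proof by First Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coset coding with a perfect space-time code as inner code rests on a result of Oggier, Sol\'e and Belfiore: modulo an ideal above $2$, the orders of the $2\times2$, $3\times3$ and $4\times4$ perfect codes become full matrix rings. We prove this with one Vandermonde determinant and a comparison of first columns. The proof uses neither the structure theory of algebras nor the decomposition of primes, and it treats $\Mc_2(\FF_2)$, $\Mc_2(\FF_2[i])$, $\Mc_3(\FF_4)$ and $\Mc_4(\FF_2)$ by the same formula. The isomorphism is a conjugation of the reduced codeword, so it preserves determinants. The Hamming, Bachoc, Lee-like and multilevel bounds follow, in a sharper form for three and four antennas.

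\textit{Keywords:} Space-time codes, coset codes, matrix rings, cyclic algebras, Vandermonde matrices, minimum determinant.
\end{abstract}

%**************************************************************************%
\section{Introduction}

On a slowly fading MIMO channel, one frame holds several $n\times n$ space-time blocks, and coding gain is obtained by making these blocks depend on each other. In coset coding, the blocks come from an order $\Lambda$ of a cyclic division algebra, and their classes modulo an ideal $\af\Lambda$ must form a word of an outer code. The designer thus needs to know the alphabet $\Lambda/\af\Lambda$, and what a class says about the determinants of its members.

The main structural result of Oggier, Sol\'e and Belfiore \cite[Proposition 1]{OSB} identifies this alphabet for the perfect codes of \cite{ORBV06}. For $n=2,3,4$ and $\af=(1+i),(2),(1+i)$ respectively,
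\begin{equation}\label{eq:main}
\Lambda/\af\Lambda\ \simeq\ \Mc_2(\FF_2),\quad \Mc_3(\FF_4),\quad \Mc_4(\FF_2).
\end{equation}
Their weights and codes are built on (\ref{eq:main}), and on the further isomorphism $\Lambda/2\Lambda\simeq\Mc_2(\FF_2[i])$ for $n=2$.

\subsection{Related work}

Both quotients for $n=2$ were found by Luzzi \emph{et al.} \cite{LRBV}. The proof of (\ref{eq:main}) in \cite{OSB} compares cardinalities and appeals to an injective homomorphism, which it does not specify. Two general routes to a complete proof are known. Each first shows, code by code, that $\af$ is inert, so that $\Lambda/\af\Lambda$ is a cyclic algebra over a finite field.

Oggier and Sethuraman \cite[Proposition 1, Examples 1--3]{OS13} then use that such an algebra is central simple, followed by Wedderburn's structure theorem and Wedderburn's theorem on finite division rings. Their paper also studies other unramified primes and their powers. Descriptions of the quotients by skew polynomials appear in \cite{DO,P}.

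The second route is classical; see the proof of \cite[Theorem 3.1]{Sn} for a recent instance. The surjectivity of the norm of finite fields reduces the algebra to a skew group ring. That ring acts on the residue field, the action is faithful by independence of automorphisms, and a dimension count concludes. Wu and Liu \cite[Sections 2.3 and 4]{WL} recall this action, and then show that a Moore matrix conjugates the matrix of a linear map to its Dickson matrix. Their formula is the closest antecedent of our argument. For skew group rings over commutative rings, the isomorphism with an endomorphism ring belongs to the Galois theory of Chase, Harrison and Rosenberg \cite{CHR}.

\subsection{Contribution and organization}

We borrow two classical devices: the conjugation just mentioned, and the twist of a Galois automorphism by an element of prescribed norm. The simplification is that the conjugation formula, read on its first column, proves the isomorphism by itself, and does so without any residue ring being a field. This removes the inertness checks and the Galois theory of residue fields, which are common to both routes. It also removes the Wedderburn theorems of the first route, and the norm theorem and dimension count of the second. The twist is given by one formula for all three codes. In addition, the proof shows that the isomorphism respects determinants, a fact that \cite[Lemmas 2 and 9]{OSB} use without proof.

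Section \ref{sec:coset} contains the whole proof, namely Lemma \ref{lem:conj} and Proposition \ref{prop:main}. The remaining sections give consequences. Section \ref{sec:weights} derives the Hamming and multilevel bounds, Section \ref{sec:two} the Bachoc and Lee-like bounds, and Section \ref{sec:summary} concludes.

%**************************************************************************%
\section{Coset codes}\label{sec:coset}

\subsection{Background}

Let $L/K$ be a cyclic extension of number fields of degree $n\geq2$, and let $\sigma$ generate its Galois group. We assume that the rings of integers satisfy $\Oc_L=\Oc_K[\theta]$, and we write
\[
f(T)=\prod_{k=0}^{n-1}\bigl(T-\sigma^k(\theta)\bigr)\in\Oc_K[T]
\]
for the minimal polynomial of $\theta$.

\begin{defn}
Given $0\neq\gamma\in\Oc_K$, the {\em natural order} is the ring
\[
\Lambda=\Oc_L\oplus e\Oc_L\oplus\cdots\oplus e^{n-1}\Oc_L,
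\qquad e^n=\gamma,\qquad le=e\sigma(l)\quad(l\in\Oc_L).
\]
\end{defn}

As usual, we identify $\sum_je^jx_j$ with its codeword, the matrix of left multiplication in the basis $1,e,\ldots,e^{n-1}$:
\begin{equation}\label{eq:X}
X=\begin{pmatrix}
x_0&\gamma\sigma(x_{n-1})&\cdots&\gamma\sigma^{n-1}(x_1)\\
x_1&\sigma(x_0)&\cdots&\gamma\sigma^{n-1}(x_2)\\
\vdots&\vdots&\ddots&\vdots\\
x_{n-1}&\sigma(x_{n-2})&\cdots&\sigma^{n-1}(x_0)
\end{pmatrix}.
\end{equation}
This makes $\Lambda$ a subring of $\Mc_n(\Oc_L)$. Rows and columns are numbered from $0$. Column $k$ of $X$ has $\sigma^k(x_j)$ in row $j+k$ if $j+k<n$, and $\gamma\sigma^k(x_j)$ in row $j+k-n$ otherwise.

Table \ref{table:codes} lists the data that define the three orders of \cite{OSB,ORBV06}. There, $\zeta_m$ is a primitive $m$th root of unity.

\begin{table}[ht]
\centering
\caption{The three perfect codes}
\label{table:codes}
\begin{tabular}{ccccc}
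\hline
$n$&$\Oc_K$&$\gamma$&$\theta$&$f(T)$\\
\hline
2&$\ZZ[i]$&$i$&$(1+\sqrt5)/2$&$T^2-T-1$\\
3&$\ZZ[\zeta_3]$&$\zeta_3$&$\zeta_7+\zeta_7^{-1}$&$T^3+T^2-2T-1$\\
4&$\ZZ[i]$&$i$&$\zeta_{15}+\zeta_{15}^{-1}$&$T^4-T^3-4T^2+4T+1$\\
\hline
\end{tabular}
\end{table}

For a proper ideal $\af$ of $\Oc_K$, put
\[
R=\Oc_K/\af,\qquad S=\Oc_L/\af\Oc_L .
\]
Then $1,\theta,\ldots,\theta^{n-1}$ is an $R$-basis of $S$, and $\sigma$ acts on $S$ and fixes $R$. Reducing the entries of (\ref{eq:X}) gives a matrix $\bar X$ over $S$, which is zero exactly when all $x_j$ lie in $\af\Oc_L$. Hence $\Lambda/\af\Lambda$ is the ring $\bar\Lambda$ of matrices of the form (\ref{eq:X}), with an arbitrary first column $x\in S^n$.

\subsection{The quotient as a matrix ring}

\begin{lemma}\label{lem:conj}
Suppose that $\gamma$ and the discriminant $\disc(f)$ are units in $R$, and that $f(c)=\gamma$ for some $c\in R$. Define
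\[
\rho(s)=(c-\theta)\sigma(s)\quad(s\in S),\qquad
b=(1,\theta,\ldots,\theta^{n-1})^{\top},\qquad
G=\bigl(b,\rho(b),\ldots,\rho^{n-1}(b)\bigr),
\]
where $\rho$ acts on columns entry by entry. Then $G$ is invertible over $S$, and
\[
G\bar\Lambda G^{-1}=\Mc_n(R).
\]
\end{lemma}
\begin{IEEEproof}
We have $\rho^k=u_k\sigma^k$, where $u_k=\prod_{0\leq j<k}(c-\sigma^j(\theta))$. In particular $u_n=f(c)=\gamma$, so
\[
\rho^n(s)=\gamma s,\qquad \rho^k(st)=\rho^k(s)\sigma^k(t)\qquad(s,t\in S).
\]
The matrix $G$ is the Vandermonde matrix of the roots of $f$, with column $k$ scaled by $u_k$. The square of the Vandermonde determinant is $\disc(f)$, and $u_0,\ldots,u_{n-1}$ divide $\gamma$. Thus $G$ is invertible.

Let $\bar X\in\bar\Lambda$ have first column $x$, and let $A\in\Mc_n(R)$. Since $\rho^n=\gamma$ accounts for the factors $\gamma$ in (\ref{eq:X}), column $k$ of $G\bar X$ is
\[
\sum_{j=0}^{n-1}\rho^{j+k}(b)\,\sigma^k(x_j)=\rho^k(Gx).
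\]
Since $\rho$ is $R$-linear, column $k$ of $AG$ is $\rho^k(Ab)$. Therefore
\begin{equation}\label{eq:first}
G\bar X=AG\iff Gx=Ab .
\end{equation}
Given $x$, the equation on the right has a solution $A$, because the entries of $b$ are an $R$-basis of $S$. Given $A$, it has the solution $x=G^{-1}Ab$. These are the two required inclusions.
\end{IEEEproof}

\begin{prop}\label{prop:main}
For each code of Table \ref{table:codes} and each proper ideal $\af$ containing $2$, the map $\pi(X)=G\bar XG^{-1}$, with $c=\gamma^{-1}$, induces an isomorphism of $R$-algebras
\[
\Lambda/\af\Lambda\simeq\Mc_n(\Oc_K/\af),
\]
and $\det\pi(X)$ is the reduction of $\det X$.
\end{prop}
\begin{IEEEproof}
We check the hypotheses of Lemma \ref{lem:conj}, using $2=0$ in $R$. The root of unity $\gamma$ is a unit. For $n=2,3,4$ respectively,
\[
f(\gamma^{-1})-\gamma\ =\ -2,\quad -2\zeta_3^2,\quad 6-6i,
\]
so $f(c)=\gamma$ in $R$. Finally, $f'(T)$ is $1$ or $T^2$ modulo $2$, and the roots of $f$ have product $\pm1$. Hence $\disc(f)=\pm\prod_kf'(\sigma^k(\theta))=1$ in $R$. The lemma applies, and conjugation preserves sums, products, scalars and determinants.
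\end{IEEEproof}

As $\ZZ[i]/(1+i)=\FF_2$, $\ZZ[\zeta_3]/(2)=\FF_4$ and $\ZZ[i]/(2)=\FF_2[i]$, this proves (\ref{eq:main}) and the isomorphism with $\Mc_2(\FF_2[i])$.

\subsection{Examples and deeper partitions}

No inversion is needed to compute $\pi$. By (\ref{eq:first}), the rows of $\pi(X)$ are the coordinates of the entries of $Gx$. In particular, $\pi(\theta)$ is a companion matrix of $f$, and row $j$ of $\pi(e)$ lists the coordinates of $(c-\theta)\sigma(\theta)^j$.

\begin{ex}\rm
For $n=2$ and $\af=(2)$, we have $c=i$ and $\sigma(\theta)=1+\theta$ in $S$. Thus
\[
\pi(\theta)=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
\pi(e)=\begin{pmatrix}i&1\\1+i&i\end{pmatrix}.
\]
\end{ex}

\begin{ex}\rm
For $n=3$ and $\af=(2)$, let $\omega\in\FF_4$ be the class of $\zeta_3$, and take $\sigma(\theta)=\theta^2-2$. Then $c=\omega^2$ and $\theta^3=\theta^2+1$ in $S$. Thus
\[
\pi(\theta)=\begin{pmatrix}0&1&0\\0&0&1\\1&0&1\end{pmatrix},\qquad
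\pi(e)=\begin{pmatrix}\omega^2&1&0\\1&0&\omega\\ \omega&\omega&\omega^2\end{pmatrix}.
\]
\end{ex}

Deeper partitions, which \cite{OS13} also considers, only require another value of $c$.

\begin{cor}\label{cor:deep}
With a suitable $c$, Proposition \ref{prop:main} holds for every proper ideal containing a power of $2$.
\end{cor}
\begin{IEEEproof}
The elements $\gamma$ and $\disc(f)$ remain units, and we find $c$ by Newton iteration from $\gamma^{-1}$. Suppose that $c\equiv\gamma^{-1}\pmod 2$ and $f(c)=\gamma+2^mv$, with $m\geq1$ and $c,v\in\Oc_K$. Modulo $2$, $f'(c)$ is the unit $1$ or $c^2$, so some $t\in\Oc_K$ satisfies $tf'(c)\equiv-v\pmod2$. Then $f(c+2^mt)\equiv\gamma\pmod{2^{m+1}}$.
\end{IEEEproof}

%**************************************************************************%
\section{Weights and Codes}\label{sec:weights}

Let $\af=(a)$ be as in Proposition \ref{prop:main} or Corollary \ref{cor:deep}. From now on we use two basic properties of the three inner codes \cite{ORBV06}. First, $\det X$ is a nonzero element of $\Oc_K$ whenever $0\neq X\in\Lambda$. Second, the transmitted block $\hat X$ is $X$, or its transpose, multiplied by a fixed shaping matrix, and $|\det\hat X|^2=\delta|\det X|^2$. Here $\delta=1/5,\,1/49,\,1/1125$ for $n=2,3,4$.

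An outer code of length $\ell$ is a nonzero additive subgroup $\Cc$ of $\Mc_n(R)^\ell$. The minimum determinant of its coset code is
\[
\Delta_{min}=\min\det\bigl(\hat X_1\hat X_1^*+\cdots+\hat X_\ell\hat X_\ell^*\bigr),
\]
taken over the nonzero $(X_1,\ldots,X_\ell)\in\Lambda^\ell$ whose image under $\pi$ lies in $\Cc$.

\subsection{Hamming distance bound}

\begin{lemma}\label{lem:det}
Let $0\neq X\in\Lambda$.
\begin{enumerate}
\item If $a'\in\Oc_K$ divides $a$ and $\det\pi(X)\in a'R$, then $|\det X|\geq|a'|$.
\item If $a$ is prime and $\pi(X)$ has rank $r$, then $|\det X|\geq|a|^{n-r}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Nonzero elements of $\ZZ[i]$ and $\ZZ[\zeta_3]$ have modulus at least $1$, so it suffices to prove divisibility. For 1), this is the determinant statement of Proposition \ref{prop:main}.

For 2), choose an invertible $U\in\Mc_n(R)$ such that $U\pi(X)$ has $n-r$ zero rows. These rows also vanish in $UG\bar X=U\pi(X)G$. If $W\in\Mc_n(\Oc_L)$ lifts $UG$, then $a^{n-r}$ divides $\det(WX)$. Since $\det W$ is coprime to $a$, we get $\det X/a^{n-r}\in\Oc_L\cap K=\Oc_K$.
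\end{IEEEproof}

Give $Y\in\Mc_n(R)$ the weight $w(Y)=\min\{|\det X|:\pi(X)=Y\}$. Then $w(0)=0$, and $w(Y)\geq1$ for $Y\neq0$.

\begin{prop}\label{prop:bound}
Every outer code satisfies
\begin{equation}\label{eq:bound}
\Delta_{min}\ \geq\ \delta\left(\min\Bigl\{|a|^2,\ \min_{0\neq(Y_1,\ldots,Y_\ell)\in\Cc}\ \sum_{j=1}^\ell w(Y_j)^{2/n}\Bigr\}\right)^{n}.
\end{equation}
In particular, if $\Cc$ has minimum Hamming distance $\dmin^H$, then
\begin{equation}\label{eq:ham}
\Delta_{min}\geq\delta\min\bigl\{|a|^{2n},(\dmin^H)^n\bigr\}.
\end{equation}
\end{prop}
\begin{IEEEproof}
Minkowski's inequality \cite[Theorem 7.8.8]{HJ} states that $\det(P+Q)^{1/n}\geq(\det P)^{1/n}+(\det Q)^{1/n}$ for positive definite $n\times n$ matrices. Applied to the nonzero blocks, it gives
\[
\det\Bigl(\sum_j\hat X_j\hat X_j^*\Bigr)\geq\delta\Bigl(\sum_j|\det X_j|^{2/n}\Bigr)^n.
\]
If every $\pi(X_j)$ is zero, some $X_j$ is a nonzero element of $a\Lambda$, and its term is at least $|a|^2$. Otherwise the $\pi(X_j)$ form a nonzero word of $\Cc$, and we use $|\det X_j|\geq w(\pi(X_j))$.
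\end{IEEEproof}

The Hamming bounds of \cite[Lemmas 3 and 8]{OSB} and of \cite{OS13} have $(\dmin^H)^2$ in place of $(\dmin^H)^n$. It is noted in \cite{OS13}, with credit to C.-K. Li, that the inequality behind them follows from Minkowski's. We have simply kept its exponent.

\begin{ex}\rm
The word $(aI_n,0,\ldots,0)$ shows that $\Delta_{min}\leq\delta|a|^{2n}$. By (\ref{eq:ham}), equality holds once $\dmin^H\geq|a|^2$. For $n=4$ and $a=1+i$, a single parity check over $\Mc_4(\FF_2)$ thus attains $16\delta$ with $16$ redundancy bits, where the code of length $16$ in \cite[Section III-B]{OSB} uses $28$. For $n=3$ and $a=2$, the value $64\delta$ is attained by encoding each of the nine matrix positions with a linear code of distance $4$ over $\FF_4$.
\end{ex}

\subsection{Multilevel coding for $n=4$}

Let $a=1+i$, so that $S=\FF_2[T]/(T^4+T^3+1)=\FF_{16}$, and let $h=1+e\in\bar\Lambda$. The powers $1,h,h^2,h^3$ form a right $S$-basis of $\bar\Lambda$. The multilevel code of \cite{OSB} has symbols $\sum_{k=0}^3h^ky_{jk}$, $1\leq j\leq\ell$, where $(y_{1k},\ldots,y_{\ell k})$ runs through a linear code of distance $d_{k+1}$ over $\FF_{16}$.

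The matrix $h$ represents multiplication by $1+T$ on $\FF_2[T]/((1+T)^4)$, so $h^k$ has rank $4-k$. Let $k$ be the first nonzero level of a nonzero word. At least $d_{k+1}$ symbols are nonzero. They all lie in $h^k\bar\Lambda$, so their images in $\Mc_4(\FF_2)$ have rank at most $4-k$, and weight at least $2^{k/2}$ by Lemma \ref{lem:det}. Hence (\ref{eq:bound}) gives
\[
\Delta_{min}\geq\delta\min\{16,\ d_1^4,\ 2d_2^4,\ 4d_3^4,\ 8d_4^4\}.
\]
This implies the bound on $\Delta_{min}$ from \cite[Section III-B]{OSB}, which has squares in place of fourth powers. (We read the term $2\sqrt2d_3$ printed there as $2\sqrt2d_4$.)

%**************************************************************************%
\section{Codes over $\Mc_2(\FF_2)$ and $\Mc_2(\FF_2[i])$}\label{sec:two}

\subsection{Bachoc weight}

Let $n=2$ and $a=1+i$. The weight $w_B$ of Bachoc \cite{B97} is $0$ on the zero matrix, $1$ on invertible matrices and $2$ on matrices of rank one. Lemma \ref{lem:det} gives $w\geq w_B/\sqrt2$. For an outer code of minimum Bachoc distance $\dmin^B$, inequality (\ref{eq:bound}) therefore yields the bound of \cite[Lemma 5]{OSB}:
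\[
\Delta_{min}\geq\delta\min\bigl\{4,(\dmin^B)^2/2\bigr\}.
\]

\subsection{Lee-like weight}

Let $n=2$ and $a=2$, so that $R=\FF_2[i]$ and $S=\FF_4[i]$. In \cite{OSB}, the matrices over $R$ are labeled bijectively by pairs $y=y_0+y_1\theta$, $z=z_0+z_1\theta$ of elements of $S$:
\[
\psi(y,z)=\begin{pmatrix}y_0+z_1&y_1+z_0\\y_1+z_0+z_1&y_0+y_1+z_1\end{pmatrix}.
\]
As observed there, direct expansion gives $\det\psi(y,z)=N(y)+N(z)$, where $N(y)=y\sigma(y)=y_0^2+y_0y_1+y_1^2$. Since $S/(1+i)=\FF_4$ and $(1+i)^2=0$, the non-units of $S$ are the multiples of $1+i$, and they have norm $0$. The units have norm $1$ or $i$.

Now let $X\neq0$ and $\pi(X)=\psi(y,z)$. By Lemma \ref{lem:det}:
\begin{itemize}
\item if the two norms agree, then $\det\pi(X)=0$ and $|\det\hat X|^2\geq4\delta$;
\item if they are distinct and both nonzero, then $\det\pi(X)=1+i$ and $|\det\hat X|^2\geq2\delta$;
\item if exactly one of them is zero, then $\det\pi(X)$ is a unit and $|\det\hat X|^2\geq\delta$.
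\end{itemize}
These are the bounds of \cite[Lemma 9]{OSB}, from which the Lee-like weight is defined. The same three cases show that $\psi(y,z)$ is invertible if and only if exactly one of $y,z$ is a unit, which is \cite[Proposition 2 and Corollary 1]{OSB}.

%**************************************************************************%
\section{Summary and Perspectives}\label{sec:summary}

The matrices $G\bar X$ and $AG$ are generated from their first columns by the same rule. The identification of the outer alphabet with a matrix ring thus comes down to the linear equation $Gx=Ab$, which can be solved for either unknown. For the perfect codes with two, three and four antennas, we obtained:
\begin{itemize}
\item one explicit isomorphism for all the alphabets of \cite{OSB}, extending to every power of $2$;
\item its compatibility with determinants;
\item the determinant bounds of \cite{OSB}, with exponent $n$ in place of $2$.
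\end{itemize}
We have not tried to optimize the outer codes. Lemma \ref{lem:det} suggests a weight that rewards symbols of low rank, and it would be interesting to know how much redundancy it saves over the Hamming weight on $\Mc_3(\FF_4)$.

\end{document}
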